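\documentclass[10pt,oneside]{amsart}
\usepackage[a4paper,text={136mm,208mm},centering]{geometry}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Minimal genus by counting parities]{Minimal crossing diagrams have minimal genus: a proof by counting parities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boden and Rushworth showed that a virtual link diagram with the fewest possible classical crossings also has the least possible genus. Their proof, like Manturov's for knots, rests on Kuperberg's uniqueness theorem for links in thickened surfaces. We give a short proof that uses only the Reidemeister moves, Euler's formula, and a dimension count over \( \Z_2 \). It also recovers their stronger result that every diagram has a minimal genus subdiagram representing the same link.
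\end{abstract}

\maketitle

\section{Introduction}\label{Sec:intro}
This note gives an elementary proof that minimising the crossings of a virtual link diagram forces its genus to be minimal. The result is due to Manturov for knots \cite{Manturov13}, and to Boden and Rushworth for links \cite{BR}.

Two virtual link diagrams represent the same \emph{virtual link} if they are related by classical Reidemeister moves and detour moves \cite{Kauffman}. Virtual links correspond to stable equivalence classes of links in thickened closed oriented surfaces \cite{CKS,KK}, and the least genus of a surface that carries a virtual link \( L \) is the \emph{supporting genus} of \( L \). Each diagram of \( L \) determines one such surface, its \emph{Carter surface}. The diagram has \emph{minimal genus} when this surface attains the supporting genus.

\begin{theorem}[Boden--Rushworth \cite{BR}]\label{Thm:main}
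A diagram with the fewest classical crossings among all diagrams of a virtual link has minimal genus.
\end{theorem}

Since classical links embed in virtual links, this has the following consequence.

\begin{corollary}[\cite{BR}]\label{Cor:classical}
A classical link has the same crossing number whether or not virtual diagrams are allowed.
\end{corollary}

The proofs in \cite{BR,Manturov13} start from a theorem of \(3\)-manifold topology, namely Kuperberg's theorem that a virtual link has a unique irreducible representative \cite{Kuperberg}. Given a diagram of non-minimal genus, this supplies moves on the Carter surface after which the diagram misses an essential curve. The curve is used to divide the crossings into even and odd ones. One must then show that the original diagram has an odd crossing; in \cite{BR} this is done by following Carter surfaces through a double cover. The odd crossings are made virtual, and the process is repeated.

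Our proof needs neither Kuperberg's theorem, nor the curve, nor the cover. We take an arbitrary sequence of Reidemeister moves and treat the parities of its crossings as unknowns. A move that raises the genus contributes a free variable, and a move that lowers it imposes one equation. Hence a sequence that ends at a higher genus than it starts carries a non-zero parity (Proposition \ref{Prop:count}). We do not need to locate the odd crossings, because making them virtual shortens the sequence wherever they occur (Proposition \ref{Prop:shorten}). Theorem \ref{Thm:main} follows on choosing a shortest sequence.

Several ingredients are borrowed. Parity, and the projection that makes odd crossings virtual, are due to Manturov \cite{Manturov10,Manturov13}. The relation that parities sum to zero around a face appears in work of Ilyutko, Manturov, and Nikonov \cite{IMN}, and in Manturov's parity group \cite[Section 4]{Manturov13}; see also \cite{Nikonov}. The reduction to a statement about subdiagrams follows \cite{BR,Manturov13}, and \cite{BR} also uses a shortest sequence, there to keep diagrams cellular on a fixed surface. What is new, as far as we know, is the dimension count and its use in place of Kuperberg's theorem.

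Section \ref{Sec:parity} contains the two propositions, and Section \ref{Sec:apps} deduces Theorem \ref{Thm:main} and its companions.

\subsubsection*{Conventions}
Diagrams may have any number of components, and are considered up to planar isotopy and detour moves. (A detour move redraws an arc that meets only virtual crossings, all new crossings being virtual.) A \emph{crossing} is a classical crossing, and a \emph{move} is one of the classical Reidemeister moves \( RI \), \( RII \), \( RIII \), in either direction. Surfaces may be disconnected, in which case the genus is the sum of the genera of the components.

\section{Parities on a sequence of moves}\label{Sec:parity}
We define parities and use them to shorten sequences in Section \ref{Sec:def}, and we count them in Section \ref{Sec:count}.

\subsection{Definition and projection}\label{Sec:def}

\begin{definition}[Carter surface \cite{Carter,KK}]
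Thicken the strands of a diagram \( D \) to bands, which merge at classical crossings and stay disjoint at virtual ones. The result is a compact surface \( F(D) \), oriented by the plane. We call its boundary circles the \emph{faces} of \( D \). Capping them with discs gives the \emph{Carter surface}, whose genus we denote by \( g(D) \).
\end{definition}

Suppose that \( D \) has \( c \) crossings and \( f \) faces, and that \( F(D) \) has \( k \) components. Then \( \chi(F(D)) = -c \), so the Carter surface has Euler characteristic \( f-c \), and
\begin{equation}\label{Eq:euler}
g(D) = k + \tfrac{1}{2}(c-f).
\end{equation}

Each crossing has four \emph{corners}, and each corner lies on a face. A \emph{labelling} of \( D \) is a function \( w \) from its crossings to \( \Z_2 \); crossings labelled \( 1 \) are \emph{odd}. Give each corner the label of its crossing. The \emph{weight} \( w(A) \) of a face \( A \), or of an arc of a face, is the sum of the labels of the corners on it. A labelling is \emph{balanced} if every face has weight \( 0 \).

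\begin{definition}
A \emph{parity} on a sequence of moves \( D_0 \to D_1 \to \cdots \to D_n \) is a choice of balanced labelling \( w_i \) of each \( D_i \), such that \( w_0 = 0 \) and every crossing that survives a move keeps its label.
\end{definition}

As usual, all three crossings of an \( RIII \) move survive, each being identified by the two strands that form it. The parities on a given sequence form a vector space over \( \Z_2 \).

A \emph{subdiagram} of \( D \) is the result of making some of its crossings (possibly none) virtual.

\begin{proposition}\label{Prop:shorten}
If \( D_0 \to \cdots \to D_n \) carries a non-zero parity, then \( D_0 \) is related to a subdiagram of \( D_n \) by fewer than \( n \) moves.
\end{proposition}

\begin{proof}
Let \( D'_i \) be the result of making the odd crossings of \( D_i \) virtual, so that \( D'_0 = D_0 \). The crossings involved in the move \( D_{i-1} \to D_i \) are those of a monogon, bigon, or triangular face. This face has weight \( 0 \), so either none of them is odd or exactly two are.

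If none is odd, then the same move takes \( D'_{i-1} \) to \( D'_i \). If two are odd, then some strand of the move meets just these two crossings. Once they are virtual the move is a detour of that strand, so \( D'_{i-1} = D'_i \) and the step can be omitted. This happens at least once, since \( w_0 = 0 \) and so some move creates an odd crossing.
\end{proof}

\subsection{Counting parities}\label{Sec:count}

\begin{proposition}\label{Prop:count}
The space of parities on \( D_0 \to \cdots \to D_n \) has dimension at least \( g(D_n) - g(D_0) \).
\end{proposition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,line width=0.8pt,every node/.style={font=\footnotesize}]
\begin{scope}
\draw (0,-1.2)--(0,1.2);
\draw (1,-1.2)--(1,1.2);
\node at (0.2,0) {\(a\)};
\node at (0.8,0) {\(b\)};
\node at (0.5,-1.7) {\(D^-\)};
\end{scope}
\draw[<->,thin] (1.35,0)--(1.95,0);
\begin{scope}[xshift=2.7cm]
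\draw (0,1.2) .. controls (1.3,0.3) and (1.3,-0.3) .. (0,-1.2);
\draw (1,1.2) .. controls (-0.3,0.3) and (-0.3,-0.3) .. (1,-1.2);
\node at (0.5,1.15) {\(t\)};
\node at (0.5,-1.15) {\(t\)};
\node at (-0.3,0) {\(2t\)};
\node at (1.3,0) {\(2t\)};
\node at (0.5,-1.7) {\(D^+\)};
\end{scope}
\begin{scope}[xshift=7cm]
\draw (-0.8,-1.2)--(0.8,1.2);
\draw (-0.8,1.2)--(0.8,-1.2);
\draw (-1.4,0.55)--(1.4,0.55);
\node at (0,1.05) {\(x+y\)};
\node at (0,-0.8) {\(z\)};
\node at (1.05,0.85) {\(x\)};
\node at (-1.05,0.85) {\(y\)};
\node at (0.9,-0.1) {\(x+z\)};
\node at (-0.9,-0.1) {\(y+z\)};
\end{scope}
\draw[<->,thin] (8.8,0)--(9.4,0);
\begin{scope}[xshift=11.2cm]
\draw (-0.8,-1.2)--(0.8,1.2);
\draw (-0.8,1.2)--(0.8,-1.2);
\draw (-1.4,-0.55)--(1.4,-0.55);
\node at (0,-1.05) {\(x+y\)};
\node at (0,0.8) {\(z\)};
\node at (1.05,-0.85) {\(y\)};
\node at (-1.05,-0.85) {\(x\)};
\node at (0.9,0.1) {\(y+z\)};
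\node at (-0.9,0.1) {\(x+z\)};
\end{scope}
\end{tikzpicture}
\caption{The moves \( RII \) and \( RIII \), with the weights of the arcs of faces around the bigon and the triangle. The arcs \( a \) and \( b \) have no corners. Over- and undercrossings play no role.}
\label{Fig:moves}
\end{figure}

\begin{proof}
Let \( V_i \) be the space of parities on \( D_0 \to \cdots \to D_i \). It suffices to show that
\[
\dim V_i - \dim V_{i-1} \geq g(D_i) - g(D_{i-1})
\]
for each \( i \geq 1 \). An element of \( V_i \) is an element of \( V_{i-1} \) together with a \emph{continuation} of its last labelling \( w_{i-1} \), that is, a balanced labelling of \( D_i \) agreeing with \( w_{i-1} \) on the surviving crossings. We count continuations, and read off the change in genus from \eqref{Eq:euler}. See Figure \ref{Fig:moves}.

\smallskip\noindent\emph{The move \( RI \).}
One crossing and one face appear or disappear, so the genus is unchanged. The monogon forces the label \( 0 \) on this crossing, which then affects no other face. There is exactly one continuation, so the dimension is unchanged.

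\smallskip\noindent\emph{The move \( RIII \).}
The numbers \( c \), \( f \), \( k \), and hence the genus, are unchanged. The three labels satisfy \( x+y+z=0 \). Each of the six arcs around the triangle trades a corner at one crossing for corners at the other two, or the reverse, and so keeps its weight. Again there is exactly one continuation.

\smallskip\noindent\emph{The move \( RII \).}
Let \( D^+ \) be the diagram with the bigon and \( D^- \) the other. A labelling of \( D^+ \) in which the bigon has weight \( 0 \) consists of a labelling \( w \) of \( D^- \) and a common label \( t \) for the two extra crossings. Let \( A \) and \( B \) be the faces of \( D^- \) containing the arcs \( a \) and \( b \) that run between the two strands. In \( D^+ \) these arcs are replaced by a top arc and a bottom arc, each of weight \( t \). The two outer arcs gain weight \( 2t=0 \), so all faces other than \( A \) and \( B \) keep their weights.

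\emph{Suppose that \( A = B \).} The boundary orientation runs along \( a \) and \( b \) in opposite directions, so \( A \) splits into two faces of \( D^+ \), one through the top arc and one through the bottom arc. Counting the bigon, \( D^+ \) has two more faces than \( D^- \), two more crossings, and the same \( k \). Thus the genus is unchanged. The two faces have weights \( u+t \) and \( v+t \), where \( u \) and \( v \) are the weights of the two arcs of \( A \setminus (a \cup b) \). As \( w(A) = u+v \), both vanish if and only if \( w(A) = 0 \) and \( t = u \). So there is exactly one continuation in either direction.

\emph{Suppose that \( A \neq B \).} Then \( A \) and \( B \) merge into one face of \( D^+ \), of weight
\[
w(A) + w(B) + 2t = w(A) + w(B).
\]
Counting the bigon, \( f \) is unchanged. Therefore \( g(D^+) - g(D^-) \) is \( 1 \) if \( A \) and \( B \) lie on the same component of \( F(D^-) \), and \( 0 \) if they do not.

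If the move is \( D^- \to D^+ \), then both values of \( t \) give continuations. The dimension rises by one, and the genus by at most one.

If the move is \( D^+ \to D^- \), then the only candidate for a continuation is \( w \). As \( w(A) + w(B) = 0 \), it is balanced if and only if \( w(A) = 0 \). This is one linear equation on \( V_{i-1} \), so the dimension falls by at most one, which suffices when the genus falls. When the genus does not fall, the component of \( F(D^-) \) containing \( A \) does not contain \( B \), so its faces other than \( A \) have weight \( 0 \). The weights of all its faces sum to \( 0 \), because each crossing has four corners. Hence \( w(A) = 0 \) holds automatically, and the dimension is unchanged.
\end{proof}

\section{Applications of the count}\label{Sec:apps}
We combine the two propositions in Section \ref{Sec:thm}, and turn to other measures of complexity and to classical links in Section \ref{Sec:more}.

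\subsection{Proof of Theorem \ref{Thm:main}}\label{Sec:thm}
Recall that the supporting genus of \( L \) is the least value of \( g(E) \) over the diagrams \( E \) of \( L \). Indeed, each Carter surface carries \( L \). Conversely, a representative of \( L \) in \( \Sigma \times [0,1] \) has a generic projection to \( \Sigma \) whose regular neighbourhood is \( F(E) \) for some diagram \( E \) of \( L \), and then \( g(E) \) is at most the genus of \( \Sigma \).

\begin{theorem}[{\cite[Section 3.1]{BR}}]\label{Thm:sub}
Every diagram \( D \) of a virtual link \( L \) has a subdiagram that is a minimal genus diagram of \( L \).
\end{theorem}

\begin{proof}
Fix a minimal genus diagram \( D_0 \) of \( L \). Some sequence of moves leads from \( D_0 \) to a subdiagram of \( D \), since one leads to \( D \) itself. Choose such a sequence \( D_0 \to \cdots \to D_n \) with \( n \) as small as possible. Every subdiagram of \( D_n \) is a subdiagram of \( D \), so by Proposition \ref{Prop:shorten} the sequence carries no non-zero parity. Proposition \ref{Prop:count} now gives \( g(D_n) \leq g(D_0) \), so \( D_n \) is a minimal genus diagram of \( L \).
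\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
If \( D \) has the fewest crossings among the diagrams of \( L \), then its only subdiagram representing \( L \) is \( D \) itself. By Theorem \ref{Thm:sub} it has minimal genus.
\end{proof}

\subsection{Bridge number, ascending number, and classical links}\label{Sec:more}
The remaining results of \cite{BR} follow from Theorem \ref{Thm:sub} just as they do there, and we include the deduction for completeness. To pass to classical links we need one outside fact: classical diagrams that represent the same virtual link represent the same classical link \cite{GPV,Kuperberg}. This fact was not used for Theorems \ref{Thm:main} and \ref{Thm:sub}.

\begin{proposition}\label{Prop:monotone}
Let \( \mu \) be a function from diagrams to non-negative integers that does not increase on passing to a subdiagram. Its minimum over the diagrams of a virtual link \( L \) is attained on a minimal genus diagram. If \( L \) is a classical link, then the minimum is attained on a classical diagram of \( L \).
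\end{proposition}

\begin{proof}
Apply Theorem \ref{Thm:sub} to a diagram minimising \( \mu \). The resulting subdiagram \( D' \) also minimises \( \mu \). If \( L \) is classical then \( g(D') = 0 \), so \( F(D') \) has an orientation-preserving embedding in the plane and \( D' \) can be drawn without virtual crossings. By the fact above, this drawing represents the classical link \( L \).
\end{proof}

Taking \( \mu \) to be the number of crossings proves Corollary \ref{Cor:classical}. The number of bridges and the ascending number of a diagram also do not increase when crossings are made virtual, so we recover the results of \cite[Section 3.2]{BR}. For knots, the statement about bridges is due to Chernov and Manturov; see \cite[Section 2]{Manturov13}.

Finally, Section \ref{Sec:parity} never distinguishes overcrossings from undercrossings, and the shortened sequence of Proposition \ref{Prop:shorten} uses only types of move present in the original. The proofs of Theorems \ref{Thm:main} and \ref{Thm:sub} therefore apply unchanged to flat virtual links, and to the equivalence generated by detours and any subset of \( RI \), \( RII \), \( RIII \). In each case minimal genus means that \( g(D) \) is least in the equivalence class of \( D \).

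\begin{thebibliography}{99}

\bibitem{BR}
H.~U. Boden and W.~Rushworth, \emph{Minimal crossing number implies minimal supporting genus}, Bull. Lond. Math. Soc. \textbf{53} (2021), 1174--1184. arXiv:2012.09000.

\bibitem{Carter}
J.~S. Carter, \emph{Classifying immersed curves}, Proc. Amer. Math. Soc. \textbf{111} (1991), 281--287.

\bibitem{CKS}
J.~S. Carter, S.~Kamada, and M.~Saito, \emph{Stable equivalence of knots on surfaces and virtual knot cobordisms}, J. Knot Theory Ramifications \textbf{11} (2002), 311--322.

\bibitem{GPV}
M.~Goussarov, M.~Polyak, and O.~Viro, \emph{Finite-type invariants of classical and virtual knots}, Topology \textbf{39} (2000), 1045--1068.

\bibitem{IMN}
D.~P. Ilyutko, V.~O. Manturov, and I.~M. Nikonov, \emph{Virtual knot invariants arising from parities}, Banach Center Publ. \textbf{100} (2014), 99--130. arXiv:1102.5081.

\bibitem{KK}
N.~Kamada and S.~Kamada, \emph{Abstract link diagrams and virtual knots}, J. Knot Theory Ramifications \textbf{9} (2000), 93--106.

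\bibitem{Kauffman}
L.~H. Kauffman, \emph{Virtual knot theory}, European J. Combin. \textbf{20} (1999), 663--690.

\bibitem{Kuperberg}
G.~Kuperberg, \emph{What is a virtual link?}, Algebr. Geom. Topol. \textbf{3} (2003), 587--591.

\bibitem{Manturov10}
V.~O. Manturov, \emph{Parity in knot theory}, Sb. Math. \textbf{201} (2010), 693--733.

\bibitem{Manturov13}
V.~O. Manturov, \emph{Parity and projection from virtual knots to classical knots}, J. Knot Theory Ramifications \textbf{22} (2013), 1350044. arXiv:1011.4640.

\bibitem{Nikonov}
I.~Nikonov, \emph{Parity functors}, arXiv:2109.12230.

\end{thebibliography}

\end{document}
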